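# A Second Maximal Subgroup in Exactly Sixteen Maximal Subgroups

Claude

*Autonomous unpublished manuscript*

## Abstract

Which positive integers count the maximal overgroups of a second maximal subgroup of a finite group? Since 1994 the first undecided value has been 16. We show that 16 occurs: the lattice of length two with sixteen atoms is an interval in the subgroup lattice of a finite group, and hence the congruence lattice of a finite algebra. The group is a twisted wreath product of the Hall–Janko group by $\mathrm{PSU}_{64}(7)$. The same construction gives further new values, among them 41, 57 and 64.

## 1. Introduction

Let $\mathcal M_r$ be the lattice made of a least element, a greatest element and $r$ pairwise incomparable elements. A subgroup $H$ of a finite group $G$ is second maximal, with $r$ maximal overgroups, precisely when the subgroups between $H$ and $G$ form a copy of $\mathcal M_r$. It is an old problem to determine the $r$ for which this can happen.

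Soluble groups give $r=1$, $r=2$ and $r=q+1$ with $q$ a prime power. Feit [Fei83] and Pálfy [Pál88] found $r=7$ and $r=11$ in the alternating group of degree 31. Lucchini [Luc94] then obtained
$$r=q+2\qquad\text{and}\qquad r=\frac{q^t+1}{q+1}+1\quad(t\text{ an odd prime}).$$
The first integer missed by all these constructions is 16, which has remained the test case of the problem; see [DeM12] for a survey. Baddeley and Lucchini [BL97] reduced the general problem to questions on almost simple groups and twisted wreath products. Basile [Bas01] dealt with the alternating and symmetric groups, where $r$ never exceeds 11.

In this paper we settle the test case.

**Theorem A.** *There is a finite group $G$ with a second maximal subgroup $H$ which lies in exactly 16 maximal subgroups. One may take $H=\mathrm{PSU}_{64}(7)$, and for $G$ a twisted wreath product of the Hall–Janko group $\mathrm J_2$ by $H$.*

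The paper is arranged as follows. If $A\leqslant H$, call a subgroup $X$ of $H$ a *signalizer* of $A$ when $A$ normalizes $X$ and $X\cap A=1$. In Section 2 we recall how signalizers describe an interval in a twisted wreath product. Section 3 studies the smallest representation of $\mathrm J_2$ in characteristic 2. In Section 4 we use it to embed $\operatorname{Aut}\mathrm J_2$ in a unitary group of dimension 64, and we count one family of signalizers. Section 5 determines all the others, leading to the main technical result.

**Theorem B.** *Let $q$ be a prime power such that $q+1=2^\alpha e$, with $2\leqslant\alpha\leqslant6$ and $e$ odd. Then $\mathrm{PSU}_{64}(q)$ has a subgroup $A\cong\operatorname{Aut}\mathrm J_2$ whose non trivial signalizers are precisely $2(q+1)$ elementary abelian groups of order $2^{12}$ and the non trivial subgroups of a cyclic group of order $e$.*

In Section 6 we deduce the following, of which Theorem A is the case $q=7$.

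**Theorem C.** *Let $q$ and $e$ be as in Theorem B. If $e=1$, put $r=2q+2$; if $e$ is prime, put $r=2q+3$. Then $\mathcal M_r$ is an interval in the subgroup lattice of a finite group. In particular this holds for*
$$r=16,\ 41,\ 57,\ 64,\ 89,\ 97,\ 137,\ 161.$$

None of these eight values belongs to the families above. The factor $q+1$ comes from outer automorphisms of the unitary group which centralize $A$. Letting automorphisms that fix a subgroup permute its overgroups is an idea already present in the examples of Feit and Lucchini. The factor 2 is the order of a first cohomology group.

The problem has its origin in Universal Algebra. The interval above $H$ is the congruence lattice of the action of $G$ on the cosets of $H$, and Pálfy and Pudlák [PP80] showed that all finite lattices are congruence lattices of finite algebras if and only if all are intervals in finite groups. A recent preprint [OAI26] gives a negative answer to this general question, by means of a large non modular lattice; it does not decide any $\mathcal M_r$. By Theorem A and the earlier constructions, $\mathcal M_r$ is the congruence lattice of a finite algebra for every $r\leqslant22$. We do not decide whether every $r$ occurs, and we leave $r=23$ open.

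### 1.1. General notations

We write $[H\div G]$ for the lattice of the subgroups of $G$ containing $H$. Groups act on the right. Throughout,
$$J=\mathrm J_2,\qquad A=\operatorname{Aut}J,\qquad \tilde J=2.\mathrm J_2,$$
and $J$ is identified with the unique minimal normal subgroup of $A$. Conjugacy classes have their names from [ATLAS].

### 1.2. What we quote

We use standard facts on Schur indices [Isa76, Chapter 10], on group cohomology and on extraspecial groups. We use once the Schreier Conjecture, a consequence of the classification of the finite simple groups, which says that their outer automorphism groups are soluble. The following data are from [ATLAS], [JLPW95] and, for the generators, [Wil96]. No machine computation is needed beyond these tables.

**(J1)** The group $J$ has order $2^7\cdot3^3\cdot5^2\cdot7$, its Schur multiplier has order 2, and $|A:J|=2$. Its proper subgroups have index at least 100.

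**(J2)** In every characteristic, a non trivial absolutely irreducible representation of $\tilde J$ has degree 6 or at least 13. In characteristic 2 there are exactly two of degree 6. They are realized over $\mathbb F_4$, and they are interchanged both by the Frobenius map and by the outer automorphism.

**(J3)** Let $t\in\tilde J$ have order 3 and lie over the class 3A. The irreducible complex characters of $\tilde J$ of degree at most 64 form the following orbits under the outer automorphism. We give their values at $t$ where we need them.

| characters of $J$ | 1 | 14, 14 | 21, 21 | 36 | 63 |
|---|---|---|---|---|---|
| value at $t$ | 1 | 5 | 3 | 9 | 0 |

| faithful characters | 6, 6 | 14 | 50, 50 | 56, 56 | 64, 64 |
|---|---|---|---|---|---|
| value at $t$ | $-3$ | $-4$ | | | |

**(J4)** A character $\theta$ of degree 6 has field of values $\mathbb Q(\sqrt5)$ and Frobenius–Schur indicator $-1$. It takes the value $0$ on the elements of order 3 over 3B, and $-1$ on the elements of order 7. The elements of 2B lift to elements of order 4. Moreover $J=\langle u,v\rangle$ with $u\in\mathrm{2B}$, $v\in\mathrm{3B}$ and $uv$ of order 7.

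**(J5)** The character of degree 63 remains irreducible modulo every prime other than 2 and 5.

## 2. Twisted wreath products

Let $H$ be a finite group containing $A$. Under pointwise multiplication,
$$N=\{\,f:H\to J\mid f(ya)=f(y)^a\text{ for all }y\in H,\ a\in A\,\}$$
is a group isomorphic to $J^{|H:A|}$, and $H$ acts on it by $f^h(y)=f(hy)$. The *twisted wreath product* is $G=N\rtimes H$.

The next proposition is known: it goes back to [Bad93] and [BL97], and the language of signalizers is that of [Asc08]. We include the short proof.

**2.1. Proposition.** *The interval $[H\div G]$ is obtained by ordering the signalizers of $A$ in $H$ by reverse inclusion and adjoining a least element.*

*Proof.* Intersection with $N$ identifies $[H\div G]$ with the lattice of the $H$-invariant subgroups of $N$. For a signalizer $X$, put
$$N_X=\{\,f\in N\mid f(yx)=f(y)\text{ for all }y\in H,\ x\in X\,\}.$$
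This subgroup is $H$-invariant. Since $XA=X\rtimes A$, its members can be prescribed freely on a left transversal of $XA$ in $H$. Hence $N_X\neq1$, and $X$ is the set of those $h$ with $f(h)=f(1)$ for all $f\in N_X$. So $X\leqslant Y$ if and only if $N_Y\leqslant N_X$.

Conversely, let $U\neq1$ be an $H$-invariant subgroup of $N$. The group $\{f(y)\mid f\in U\}$ does not depend on $y$ and is $A$-invariant, so it is $J$. Put
$$X=\{\,x\in H\mid f(yx)=f(y)\text{ for all }y\in H,\ f\in U\,\}.$$
This is a signalizer, and $U\leqslant N_X$.

Suppose that the evaluations at $y$ and $y'$ have the same kernel on $U$. As $A=\operatorname{Aut}J$, there is $a\in A$ with $f(y')=f(y)^a=f(ya)$ for all $f\in U$. By $H$-invariance $(ya)^{-1}y'\in X$, so $y'\in yXA$. Thus the evaluations at the points of a left transversal of $XA$ have pairwise distinct kernels. Since $J$ is non abelian simple, $U$ maps onto the product of their images. Therefore $U=N_X$. □

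## 3. The Hall–Janko group in characteristic 2

Let $\mathcal O=\mathbb Z_2[\omega]$, where $\omega$ is a primitive cube root of unity. Its field of fractions is $\mathbb Q_2(\omega)=\mathbb Q_2(\sqrt5)$, and $\mathcal O/2\mathcal O=\mathbb F_4$.

The Schur index of $\theta$ over this field divides 2, by the Brauer–Speiser Theorem. It also divides 3, because $\omega$ is an eigenvalue of $t$ of multiplicity 3. So $\theta$ is afforded by a free $\mathcal O$-module $\Lambda$ of rank 6, on which the central involution acts as $-1$. Put
$$W=\Lambda/2\Lambda .$$
This is an $\mathbb F_4J$-module on which $t$ fixes no non zero vector. By (J2) it is absolutely irreducible.

By (J4) there is a non zero invariant alternating $\mathcal O$-bilinear form $b$ on $\Lambda$. We scale it so that its reduction $\bar b$ modulo 2 is non zero, and therefore non degenerate. Write $L$ for $W$ regarded as a module of dimension 12 over $\mathbb F_2$.

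**3.1. Lemma.**

1. *The module $L$ is irreducible and $\operatorname{End}_JL=\mathbb F_4$. Any $\mathbb F_2J$-module of dimension at most 12 on which $J$ acts non trivially is isomorphic to $L$.*
2. *The action of $J$ on $L$ extends to $A$, uniquely up to isomorphism. The module $L\otimes\mathbb F_4$ is then the induced module $\operatorname{Ind}_J^AW$, which is absolutely irreducible.*
3. *The group $A$ preserves exactly one non zero bilinear form $\beta$ on $L$. After multiplying $b$ by a power of $\omega$, we have $\beta=\operatorname{Tr}\bar b$. The centralizer of $J$ in $\mathrm{Sp}(L)=\mathrm{Sp}(L,\beta)$ is trivial.*

*Proof.* Part (1) follows from (J2), since a perfect group acting non trivially has a non trivial composition factor.

By (J2) again, $\operatorname{Ind}_J^AW$ is absolutely irreducible and isomorphic to its Frobenius twist. So it is realized over $\mathbb F_2$, and by (1) the resulting module restricts to $L$. Any extension of $L$ to $A$ becomes isomorphic to $\operatorname{Ind}_J^AW$ over $\mathbb F_4$, by Frobenius reciprocity. This proves (2).

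By uniqueness, $L$ is a self-dual $A$-module. Being absolutely irreducible, it has exactly one non zero invariant form. By (1) there are three non zero $J$-invariant forms, and these must be the forms $\operatorname{Tr}(\lambda\bar b)$ with $\lambda\in\mathbb F_4^\times$. A scalar $\nu\in\mathbb F_4^\times$ replaces $\lambda$ by $\nu^2\lambda$, so it fixes none of them unless $\nu=1$. This gives (3). □

From now on $b$ is chosen as in (3), and $A\leqslant\mathrm{Sp}(L)$. The upper bound in the next proof is an instance of the method of Scott [Sco77].

**3.2. Lemma.** *The group $\mathrm H^1(A,L)$ has order 2, and the restriction map $\mathrm H^2(A,L)\to\mathrm H^2(J,L)$ is injective.*

*Proof.* Extend scalars to $\mathbb F_4$. By 3.1(2) and Shapiro's Lemma, restriction to $J$ followed by projection on $W$ is an isomorphism
$$\mathrm H^n(A,L)\otimes\mathbb F_4\longrightarrow\mathrm H^n(J,W).$$
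This proves the second claim. It remains to show that $\mathrm H^1(J,W)$ has dimension 1.

Take $u,v$ as in (J4). A lift of $u$ has square $-1$ on $\Lambda$. It makes $\Lambda$ a torsion free, hence free, module over the discrete valuation ring $\mathcal O[\sqrt{-1}]$. So $W$ is free over $\mathbb F_4\langle u\rangle$, and $\mathrm C_W(u)=[W,u]$ has dimension 3. The values of $\theta$ show that $[W,v]$ has dimension 4 and that $[W,uv]=W$.

By the last equality, every cohomology class contains a cocycle $c$ with
$$0=c(uv)=c(u)v+c(v).$$
Such a cocycle is determined by $c(u)$. From $u^2=v^3=1$ we get $c(u)\in\mathrm C_W(u)$ and $c(v)\in[W,v]$. Hence $c(u)\in[W,u]\cap[W,v]$. As $[W,u]+[W,v]=[W,J]=W$, this intersection has dimension $3+4-6=1$.

Suppose that $\mathrm H^1(J,W)=0$. The quadratic forms on $W$ with polar form $\bar b$ make an affine space over the module of the squares of linear forms. That module is the Frobenius twist of $W^*\cong W$, so its first cohomology vanishes too. Then $J$ fixes one of these quadratic forms, and embeds in $\Omega_6^+(4)\cong\mathrm{SL}_4(4)$ or in $\Omega_6^-(4)\cong\mathrm{SU}_4(4)$. This contradicts (J2). □

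## 4. A representation of degree 64

### 4.1. The extraspecial normalizer

The construction below is the one underlying the Weil representation in characteristic 2; compare [GH12]. For $x,y\in\Lambda$, let $\langle x,y\rangle$ be $\operatorname{Tr}b(x,y)$ reduced modulo 4. Make $\Lambda\times\mathbb Z/4$ a group by
$$(x,m)(y,n)=(x+y,\ m+n+\langle x,y\rangle).$$
The elements $(2x,0)$ form a central subgroup. Let $E$ be the quotient by it.

In $E$ we have $(x,0)^2=1$, and the commutator of $(x,0)$ and $(y,0)$ is $(0,2\langle x,y\rangle)$. So $\mathrm Z(E)$ is cyclic of order 4 and $E/\mathrm Z(E)=L$, with commutator form $\beta$. In other words, $E=4\circ2^{1+12}$.

Let $\Gamma$ be the group of the automorphisms of $E$ which centralize $\mathrm Z(E)$. It is well known [Gri73] that there is an exact sequence
$$1\longrightarrow L\longrightarrow\Gamma\longrightarrow\mathrm{Sp}(L)\longrightarrow1,$$
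where $L$ is the group of inner automorphisms. In particular $\Gamma$ is perfect.

**4.1.1. Proposition.** *There are exactly $2|\Gamma|$ injective homomorphisms $A\to\Gamma$.*

*Proof.* The group $\tilde J$ acts on $E$ by $(x,m)\mapsto(xg,m)$. Its central involution acts trivially, because
$$(-x,m)=(x,m)(-2x,0).$$
So the extension above splits over $J$. By 3.2 it splits over $A$. The inclusion $A\to\mathrm{Sp}(L)$ therefore has as many lifts to $\Gamma$ as there are cocycles $A\to L$, namely
$$|\mathrm H^1(A,L)|\,|L|=2|L|.$$

An embedded copy of $A$ meets $L$ trivially, since $A$ has no non trivial normal 2-subgroup. So every embedding in $\Gamma$ lifts an embedding in $\mathrm{Sp}(L)$. By 3.1 the latter embeddings are all conjugate to the inclusion and have trivial centralizer, so their number is $|\mathrm{Sp}(L)|$. The total is $2|L|\,|\mathrm{Sp}(L)|=2|\Gamma|$. □

Fix a generator of $\mathrm Z(E)$. Over a field containing a primitive fourth root of unity $i$, the group $E$ has exactly one irreducible representation in which that generator acts as $i$. It is faithful and absolutely irreducible, of degree 64. By uniqueness and Schur's Lemma, $\Gamma$ acts projectively on the same space. We first work over $\mathbb C$.

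**4.1.2. Proposition.** *For every embedding $A\to\Gamma$, the resulting complex projective representation of $J$ lifts to a linear representation with irreducible constituents of degrees 1 and 63.*

*Proof.* The projective representation lifts uniquely to the perfect group $\tilde J$; let $\chi$ be its character. Since $A$ acts projectively, uniqueness shows that $\chi$ is invariant under the outer automorphism.

A transversal of $\mathrm Z(E)$ in $E$ is a basis of the algebra of $64\times64$ matrices. Conjugation by $t$ permutes the lines spanned by this basis as $t$ permutes $L$. By 3.1(1) it fixes only the line of the identity matrix. Hence
$$|\chi(t)|^2=1 .$$

The central involution of $\tilde J$ acts as a scalar. Suppose that this scalar is $-1$. By invariance and (J3), every constituent of $\chi$ then has degree 6 or 14, as each of the other faithful orbits has total degree above 64. This gives $\chi(t)\leqslant-3$, a contradiction.

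So $\chi$ is a character of $J$. The first table in (J3) now shows that $\chi(t)=1$, that the trivial character occurs once, and that every other constituent has degree 63. □

### 4.2. The unitary group

For the rest of the paper $q+1=2^\alpha e$ is as in Theorem B, and $p$ is the prime dividing $q$. Since $q\equiv3\pmod4$, we have $p\neq2,5$. The field $\mathbb F_{q^2}$ contains $i$, and $i^q=-i$.

Let $V$ be the above module of dimension 64 for $E$ over $\mathbb F_{q^2}$. Its twist by $\lambda\mapsto\lambda^q$ is isomorphic to its dual, so $E$ preserves a non degenerate hermitian form on $V$. Put
$$P=\mathrm{PGU}(V),\qquad H=\mathrm{PSU}(V),$$
and let $\mu$ be the group of scalars in $\mathrm{GU}(V)$, which is cyclic of order $q+1$. An element of $\mathrm{GU}(V)$ maps into $H$ if and only if its determinant lies in $\mu^{64}$. This subgroup has order $e$.

On an absolutely irreducible module, an invariant hermitian form is unique up to a factor in $\mathbb F_q^\times$, and every such factor is a norm. This has the following consequence.

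**4.2.1. Remark.** *Two equivalent unitary representations on $V$ are conjugate in $\mathrm{GU}(V)$, provided each is an orthogonal sum of absolutely irreducible representations of distinct degrees.*

Let $Q$ be the image of $E$ in $P$. It is elementary abelian of order $2^{12}$. Since $E=\{x\in E\mu\mid x^4=1\}$, the normalizer of $Q$ acts on $E$, and this gives a homomorphism $\mathrm N_P(Q)\to\Gamma$. It is injective by Schur's Lemma and surjective by 4.2.1. We identify $\Gamma$ with $\mathrm N_P(Q)$. As $\Gamma$ is perfect, $\Gamma\leqslant H$.

**4.2.2. Proposition.** *All embeddings $A\to\Gamma$ are conjugate in $P$. For each of them the following hold.*

1. *The group $J$ lifts to $\mathrm{GU}(V)$, and $V=V_1\perp V_0$, where $V_1$ is trivial of dimension 1 and $V_0$ is absolutely irreducible of dimension 63.*
2. *The group $\mathrm C_P(J)=\mathrm C_P(A)$ is cyclic of order $q+1$, and $\mathrm C_H(J)$ has order $e$.*

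*Proof.* The projective action of $J$ lifts uniquely to a unitary action of $\tilde J$. Consider the finite complex linear group generated by $E$ and the lift in 4.1.2, and reduce it modulo a prime above $p$, matching the two choices of $i$. We obtain the $E$-module $V$, with scalars extended, together with an action of $\tilde J$ inducing the given automorphisms of $E$. By uniqueness this is our unitary action.

So the central involution acts trivially. By (J5), $V$ has two absolutely irreducible composition factors, of dimensions 1 and 63, and they do not depend on the embedding. An irreducible submodule $U$ cannot be totally isotropic, for then $V/U^\perp$ would be a second composition factor of the same dimension. So $U$ is non degenerate, and (1) follows.

Each element of $A$ preserves $V_1$ and $V_0$, and has a unique lift to $\mathrm{GU}(V)$ which is trivial on $V_1$. These lifts form a representation of $A$. On $V_0$ it is one of the two extensions of the representation of $J$. The two differ by the sign character of $A/J$, and so do their determinants, because 63 is odd. But $A$ maps into $H$, so the determinant has values in a group of odd order $e$, and must be trivial. Thus the representation of $A$ is determined up to equivalence. By 4.2.1 all the embeddings are conjugate in $P$.

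Finally, an element of $\mathrm{GU}(V)$ which centralizes $J$ modulo scalars centralizes it, since $J$ is perfect. Modulo $\mu$, such an element acts as some $\lambda\in\mu$ on $V_1$ and trivially on $V_0$. It centralizes $A$ and has determinant $\lambda$. This proves (2). □

We fix one such embedding, regard $A$ as a subgroup of $H$, and put $C=\mathrm C_H(J)$. The next argument is the double counting which appears as Pálfy's Lemma in [Bas01, 2.8.1], applied to embeddings in place of subgroups.

**4.2.3. Proposition.** *The group $A$ normalizes exactly $2(q+1)$ of the conjugates of $Q$ in $P$.*

*Proof.* Count the pairs $(\iota,X)$, where $\iota:A\to P$ is conjugate to the inclusion and $X$ is a conjugate of $Q$ normalized by the image of $\iota$.

There are $|P:\Gamma|$ choices of $X$. By 4.1.1 and 4.2.2, each occurs with $2|\Gamma|$ choices of $\iota$. So there are $2|P|$ pairs.

On the other hand, by 4.2.2(2) there are $|P|/(q+1)$ choices of $\iota$. They are all conjugate, so each occurs in $2(q+1)$ pairs. □

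## 5. The signalizers

In this section we show that every signalizer of $A$ in $H$ lies in $C$ or is conjugate to $Q$. We shall meet $J$ in dimensions 64, 63 and 12, and the following lemma serves all three.

**5.1. Lemma.** *Let $U$ be a space of dimension $m\leqslant64$ over an algebraically closed field of characteristic $\ell>0$. Let $Y$ be a finite subgroup of $\mathrm{PGL}(U)$ containing a copy of $J$. Let $M$ be a minimal normal subgroup of $Y$ with $M\cap J=1$ and $[M,J]\neq1$. Then one of the following is true.*

(a) *$M$ is an $\ell$-group.*

(b) *$M$ is elementary abelian of order $s^{2d}$, where $s\neq\ell$ is prime, $d\geqslant3$ and $s^d$ divides $m$. Commutators of lifts to $\mathrm{GL}(U)$ define a non degenerate form on $M$.*

(c) *$Y$ has a subgroup $J_1\times J_2$, with both factors isomorphic to $J$, in which $J$ is a diagonal subgroup.*

*Moreover, (c) does not hold if $\tilde J$ has a composition factor of dimension 63 on $U$.*

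*Proof.* Let $R$ be any elementary abelian $s$-subgroup of $\mathrm{PGL}(U)$, with $s\neq\ell$. Commutators of lifts define an alternating form on $R$. Let its radical $R_0$ have rank $k$ and index $s^{2d}$.

The preimage of $R_0$ is diagonalizable and has at least $k+1$ weight spaces. Each of them is invariant under the preimage of $R$, and has dimension divisible by $s^d$. So $s^d$ divides $m$, and the rank of $R$ is
$$k+2d\leqslant(k+1)s^d\leqslant m. \tag{5.A}$$

Suppose that $M$ is abelian and that (a) fails. Take $R=M$. By minimality, $R_0$ is $M$ or $1$. If $R_0=M$, then $J$ permutes at most 64 weight spaces. By (J1) it fixes each of them, and so centralizes $M$, against the hypothesis. Hence $R_0=1$. Since $J$ acts faithfully on $M$, (J2) gives $2d\geqslant6$. This is (b).

Suppose that $M$ is a product of $n$ isomorphic non abelian simple groups. It contains an elementary abelian $s$-group of rank $n$ for some $s\neq\ell$, so $n\leqslant64$ by (5.A). By (J1), $J$ normalizes each factor. By the Schreier Conjecture it induces inner automorphisms, so $J\leqslant M\times\mathrm C_Y(M)$. Both projections of $J$ are non trivial, because $[M,J]\neq1$ and $M\cap J=1$. This is (c).

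Finally, assume (c) and that $\tilde J$ has a composition factor of dimension 63. Lift $J_1\times J_2$ to an action of $\tilde J\times\tilde J$ on $U$. This action has a composition factor $U_1\otimes U_2$ of dimension 63 or 64, and any other composition factor is trivial. By (J2), a product of two non trivial irreducible degrees is 36 or at least 78. So one of the two perfect direct factors is trivial on all composition factors, and hence on $U$. This is a contradiction. □

**5.2. Lemma.** *The group $A$ has no non trivial signalizer in $\mathrm{Sp}(L)$.*

*Proof.* Suppose that $X$ is one, and let $M\leqslant X$ be minimal normal in $XA$. By 3.1(3), $[M,J]\neq1$. Apply 5.1 with $m=12$ and $\ell=2$.

Case (a) fails, since the fixed space of $M$ would be a proper non zero $J$-submodule of $L$. Case (b) fails because 12 is cube free. In case (c), 3.1(1) applied to $J_1$ shows that its centralizer in $\mathrm{GL}(L)$ has order 3, so it cannot contain $J_2$. □

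**5.3. Proposition.** *Let $X$ be a non trivial signalizer of $A$ in $H$. Then either $X\leqslant C$ or $X$ is conjugate to $Q$ in $P$.*

*Proof.* Put $Y=XA$ and let $M\leqslant X$ be a minimal normal subgroup of $Y$. Note that a $p$-subgroup of a projective unitary group in characteristic $p$ has a unique lift to a $p$-group, so we may speak of its fixed vectors.

*Suppose first that $[M,J]=1$.* Then $M\leqslant C$, and the non trivial elements of $M$ have eigenspaces $V_1$ and $V_0$. These have different dimensions, so $Y$ preserves both. In particular $Y$ centralizes $C$.

Let $\pi:Y\to\mathrm{PGU}(V_0)$ be the restriction map. Its kernel is $Y\cap C$. The group $X\pi\cap J\pi$ is normal in the simple group $J\pi$. It is trivial, for otherwise $J\leqslant XC$, and so $J=J'\leqslant(XC)'\leqslant X$.

If $X\pi\neq1$, choose a minimal normal subgroup of $Y\pi$ inside it. By Schur's Lemma it is not centralized by $J\pi$, so 5.1 applies with $m=63$. Case (a) fails because $J$ is irreducible on $V_0$. Case (b) fails because 63 is cube free, and (c) fails by the last assertion of 5.1. Thus $X\pi=1$ and $X\leqslant C$.

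*Suppose now that $[M,J]\neq1$.* Apply 5.1 with $m=64$. Again (c) fails. In case (a), the fixed space of $M$ is a proper non zero $J$-submodule, so it is $V_1$ or $V_0$. Its orthogonal complement is $M$-invariant and must contain further fixed vectors, which is absurd. So (b) holds, with $s=2$ and $d\leqslant6$. By 3.1(1), $d=6$ and $M\cong L$.

Commutators of lifts of elements of $M$ are $\pm1$, and $-1\in\mu^2$. So squaring lifts to $\mathrm{GU}(V)$ defines a $J$-invariant homomorphism $M\to\mu/\mu^2$. It is trivial, since $M$ is irreducible and non trivial. Hence every element of $M$ has a lift with square 1.

Such lifts of a symplectic basis of $M$, together with the scalar $i$, generate a group isomorphic to $E$, by an isomorphism which fixes $i$. By the uniqueness of $V$ and 4.2.1, this group is conjugate to $E$ in $\mathrm{GU}(V)$. So $M$ is conjugate to $Q$ in $P$.

Now $Y\leqslant\mathrm N_P(M)$, and $\mathrm N_P(M)/M\cong\mathrm{Sp}(L)$. By 3.1, the image of $A$ in this quotient is conjugate to the copy considered in 5.2. Since
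$$X\cap MA=M(X\cap A)=M,$$
the group $X/M$ is a signalizer of that image. By 5.2, $X=M$. □

## 6. Proof of Theorems A, B and C

*Proof of Theorem B.* By 4.2.2, $C$ is cyclic of order $e$ and centralizes $A$. It meets $A$ trivially, since $\mathrm C_A(J)=1$. So every subgroup of $C$ is a signalizer.

By 4.2.3, $A$ normalizes exactly $2(q+1)$ conjugates of $Q$. They lie in $H$, because $H$ is normal in $P$. They meet $A$ trivially, because $A$ has no non trivial normal 2-subgroup. So they are signalizers too. By 5.3 there are no others. □

*Proof of Theorem C.* Suppose that $e$ is 1 or a prime. By Theorem B, the non trivial signalizers of $A$ in $H$ are $2(q+1)$ groups of order $2^{12}$ and, if $e>1$, one group of odd order $e$. They are pairwise incomparable and their number is $r$.

Form $G=N\rtimes H$ as in Section 2. By 2.1,
$$[H\div G]\cong\mathcal M_r .$$
The listed values of $r$ come from $q=7,\ 19,\ 27,\ 31,\ 43,\ 47,\ 67,\ 79$, in this order. □

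*Proof of Theorem A.* Take $q=7$, so that $\alpha=3$ and $e=1$. Then
$$\bigl[\,\mathrm{PSU}_{64}(7)\ \div\ \mathrm J_2^{\,n}\rtimes\mathrm{PSU}_{64}(7)\,\bigr]\cong\mathcal M_{16},\qquad n=\bigl|\mathrm{PSU}_{64}(7):\operatorname{Aut}\mathrm J_2\bigr|.\qquad\square$$

## Bibliography

[Asc08] M. Aschbacher, *On intervals in subgroup lattices of finite groups*, J. Amer. Math. Soc. 21 (2008), 809–830.

[ATLAS] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.

[Bad93] R. W. Baddeley, *Primitive permutation groups with a regular non-abelian normal subgroup*, Proc. London Math. Soc. (3) 67 (1993), 547–595.

[Bas01] A. Basile, *Second maximal subgroups of the finite alternating and symmetric groups*, PhD thesis, Australian National University, 2001; arXiv:0810.3721.

[BL97] R. Baddeley and A. Lucchini, *On representing finite lattices as intervals in subgroup lattices of finite groups*, J. Algebra 196 (1997), 1–100.

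[DeM12] W. DeMeo, *Congruence lattices of finite algebras*, PhD thesis, University of Hawai'i, 2012; arXiv:1204.4305.

[Fei83] W. Feit, *An interval in the subgroup lattice of a finite group which is isomorphic to $M_7$*, Algebra Universalis 17 (1983), 220–221.

[GH12] S. Gurevich and R. Hadani, *The Weil representation in characteristic two*, Adv. Math. 230 (2012), 894–926.

[Gri73] R. L. Griess, *Automorphisms of extra special groups and nonvanishing degree 2 cohomology*, Pacific J. Math. 48 (1973), 403–422.

[Isa76] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[JLPW95] C. Jansen, K. Lux, R. Parker and R. Wilson, *An Atlas of Brauer Characters*, Oxford University Press, 1995.

[Luc94] A. Lucchini, *Representation of certain lattices as intervals in subgroup lattices*, J. Algebra 164 (1994), 85–90.

[OAI26] OpenAI, *A negative solution to the finite lattice representation problem*, preprint, September 2026, github.com/openai/math.

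[Pál88] P. P. Pálfy, *On Feit's examples of intervals in subgroup lattices*, J. Algebra 116 (1988), 471–479.

[PP80] P. P. Pálfy and P. Pudlák, *Congruence lattices of finite algebras and intervals in subgroup lattices of finite groups*, Algebra Universalis 11 (1980), 22–27.

[Sco77] L. L. Scott, *Matrices and cohomology*, Ann. of Math. (2) 105 (1977), 473–492.

[Wil96] R. A. Wilson, *Standard generators for sporadic simple groups*, J. Algebra 184 (1996), 505–515.
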